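\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\spanlin}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\operatorname{id}}

\title{Generic Failure of the Smith--Ward Property\\ and Counterexamples from Small Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

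\begin{abstract}
Scherer recently found an operator without the Smith--Ward property, and Harris extended his construction to a large class of infinite-dimensional $C^*$-algebras. We prove that the operators without this property form a dense open subset of $\B(\HH)$. We also show that the essential matrix range of such an operator can be the matrix range of the $3\times3$ Jordan block, or of a normal $5\times5$ matrix. Both sizes are optimal. More precisely, we decide whether $\spanlin\{1,A,A^*\}$ has the lifting property for every normal matrix $A$, and for every irreducible matrix $A$ satisfying a multiplicity condition that is automatic in size three.

By duality, the maximal operator system of a convex polygon is exact if and only if the polygon has at most four sides.
\end{abstract}

\section{Introduction}

Throughout, $\HH$ is a separable Hilbert space of infinite dimension, $\Q(\HH)=\B(\HH)/\K(\HH)$ is its Calkin algebra, and $q$ is the quotient map. For an element $a$ of a unital $C^*$-algebra we put
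\[
 S_a=\spanlin\{1,a,a^*\},
\]
and we write $\W(a)$ for the matrix range of $a$. An operator $T\in\B(\HH)$ has the \emph{Smith--Ward property} if
\[
 \W(T+C)=\W(q(T))\qquad\text{for some }C\in\K(\HH).
\]
Smith and Ward \cite{SW} proved that this equality can always be achieved on finitely many levels, and asked whether it can be achieved on all of them. Paulsen \cite{Paulsen} recast the question as a lifting problem for $S_{q(T)}$.

Scherer \cite{Scherer} answered it in the negative. Building on \cite{Paulsen,Harris1}, he constructed a three-dimensional hyperrigid operator system in $M_4(C_r^*(\F_2))$. Harris \cite{Harris2} then replaced $C^*_r(\F_2)$ by any finitely generated unital $C^*$-algebra without the local lifting property, and obtained examples that are also not exact. These systems inherit their failure of the lifting property from their $C^*$-envelopes, so none of them embeds into a matrix algebra. Subsystems of matrix algebras without the lifting property were known in dimensions five and four by work of Kavruk \cite{Kavruk,Kavruk2}. On the positive side, Farenick, Li and Singla \cite{FLS} list essential matrix ranges that force the Smith--Ward property.

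In this note we show that three-dimensional counterexamples already occur in $M_3$ and in $\C^5$, and we deduce that the Smith--Ward property fails generically. The second statement concerns the position of $S_{q(T)}$ in the Calkin algebra, and not only its isomorphism class. For instance, $A\otimes I$ has the Smith--Ward property for every matrix $A$.

Our method is degeneration in place of hyperrigidity. The lifting property passes to matrix amplifications, congruences and limits. We use this to magnify $M_n(S_A)$ at a boundary point of its positive cone. If a certain dimension count holds at that point, then the limit contains a noncommutative paraboloid in two selfadjoint variables, and on it we can write down a map without a lift. As in \cite{Scherer}, the deep input is the theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}. A second magnification finds the example from $\C^5$ arbitrarily close to any given operator.

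In the first theorem, irreducible means that there is no non-trivial reducing subspace. The numerical range of a normal matrix is regarded as a possibly degenerate polygon.

\medskip
\noindent\textbf{Theorem \ref{thm:matrices}.} \textit{Let $A\in M_d$ satisfy one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $A$ is normal and its numerical range has at least five vertices.
\item $A$ is irreducible, some selfadjoint element of $S_A$ has a simple smallest eigenvalue, and $S_A$ contains no rank-one projection.
\end{enumerate}
Then there is an operator $T$ without the Smith--Ward property such that $\W(q(T))=\W(A)$. There is no such operator if $A$ is normal with at most four vertices, or if $S_A$ contains a rank-one projection.}
\medskip

Condition (b) holds for the Jordan block, and for almost every matrix, of each size $d\ge3$. We do not obtain a classification of all matrices: the theorem leaves open some reducible non-normal matrices, and the irreducible ones that violate the eigenvalue condition.

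\medskip
\noindent\textbf{Theorem \ref{thm:generic}.} \textit{The operators without the Smith--Ward property form a dense open subset of $\B(\HH)$ in the norm topology.}

\section{Preliminaries}

The $n$-th level $\W_n(a)$ of $\W(a)$ consists of the images of $a$ under u.c.p.\ maps $S_a\to M_n$. By \cite[Theorem 5.1]{DDSS}, we have $\W(b)\subseteq\W(a)$ exactly when $a\mapsto b$ defines a u.c.p.\ map $S_a\to S_b$. The inclusion $\W(q(T))\subseteq\W(T+C)$ holds for all compact $C$. Hence $T$ has the Smith--Ward property if and only if the inclusion $S_{q(T)}\to\Q(\HH)$ has a u.c.p.\ lift.

It is convenient not to fix a unit. By a \emph{system} we mean a finite-dimensional selfadjoint subspace $E$ of a unital $C^*$-algebra that contains a positive invertible element $e$. For invertible $g$, the \emph{congruence} $x\mapsto g^*xg$ is a complete order isomorphism of $E$ onto the system $g^*Eg$. The choice $g=e^{-1/2}$ produces an operator system.

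A c.p.\ map $\phi:E\to\Q(\HH)$ is \emph{liftable} if $\phi=q\circ\psi$ for a c.p.\ map $\psi:E\to\B(\HH)$. We say that $E$ has the \emph{lifting property} if every such $\phi$ is liftable. We say that a system $E\subseteq\Q(\HH)$ \emph{splits} if its inclusion map is liftable. Both properties are invariant under congruence; for the second, conjugate a lift by any preimage of $g$.

The next lemma is standard. Together with \cite[Proposition 7.4]{Kavruk}, it shows that for operator systems our lifting property is the usual one.

\begin{lemma}\label{lem:basic}
Let $E$ be a system. In \textup{(i)} and \textup{(iii)} assume that $1\in E$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item A liftable u.c.p.\ map on $E$ has a u.c.p.\ lift.
\item A pointwise norm limit of liftable maps on $E$ is liftable.
\item If $E$ fails the lifting property, then some u.c.p.\ map $\phi:E\to\Q(\HH)$ is not liftable. If $E\subseteq M_d$, we may also require $\phi(x)$ to be invertible for all non-zero $x\in E_+$.
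\end{enumerate}
\end{lemma}

\begin{proof}
After a congruence we have $1\in E$ in (ii) as well. Fix a state $\omega$ on $E$, and take the normalized trace if $E\subseteq M_d$.

(i) If $\psi$ is a c.p.\ lift, put $h=\psi(1)$ and $g=\max(h,1)^{-1/2}$. Then $g\psi(\cdot)g+\omega(\cdot)(1-ghg)$ is a u.c.p.\ lift.

(ii) For u.c.p.\ maps on a separable operator system this is \cite[Theorem 6]{Arveson}. In general, scale the sequence $\phi_n$ so that $\phi_n(1)\le1$. Then apply that theorem to the liftable u.c.p.\ maps $(x,\lambda)\mapsto\phi_n(x)+\lambda(1-\phi_n(1))$ on $E\oplus\C$, and restrict to $E$.

(iii) If $\phi_0$ is not liftable, then by (ii) neither is $\phi_1=\phi_0+\varepsilon\omega(\cdot)1$ for some $\varepsilon>0$. Conjugate $\phi_1$ by $\phi_1(1)^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $e_1,\dots,e_r$ be a selfadjoint basis of a system $E$ in a unital $C^*$-algebra $\A$. Let $e_j^{(n)}\in\A$ be selfadjoint with $e_j^{(n)}\to e_j$ in norm, and let $E_n=\spanlin\{e_1^{(n)},\dots,e_r^{(n)}\}$. If the $E_n$ have the lifting property, then so does $E$. If $\A=\Q(\HH)$ and the $E_n$ split, then so does $E$.
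\end{lemma}

\begin{proof}
For large $n$ there is a bounded sequence $u_n\in E_n$ with $u_n\ge1$. Choose bounded selfadjoint functionals $f_j$ on $\A$ with $f_j(e_i)=\delta_{ij}$, and let $f_j=f_j^+-f_j^-$ be their Jordan decompositions. Put $d_j=e_j^{(n)}-e_j$ and $\delta_n=\max_j\|d_j\|$. Then
\[
 \alpha_n(x)=x+\sum_j f_j^+(x)(\delta_nu_n+d_j)+\sum_j f_j^-(x)(\delta_nu_n-d_j)
\]
is a c.p.\ map on $\A$ with $\alpha_n(E)\subseteq E_n$ and $\|\alpha_n-\id\|\to0$. Inverting the matrix $[f_j(e_i^{(n)})]$, which tends to the identity, gives uniformly bounded functionals dual to the $e_j^{(n)}$. So the same construction yields c.p.\ maps $\beta_n$ with $\beta_n(E_n)\subseteq E$ and $\|\beta_n-\id\|\to0$.

Let $\phi:E\to\Q(\HH)$ be c.p. If $E_n$ has the lifting property, then $\phi\beta_n\alpha_n|_E$ is liftable, and these maps converge to $\phi$. If $E_n$ splits, then $\alpha_n|_E$ is liftable, and these maps converge to the inclusion. Now use Lemma~\ref{lem:basic}(ii).
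\end{proof}

\begin{lemma}\label{lem:amplify}
If a system $E$ has the lifting property, then so does $M_n(E)$.
\end{lemma}

\begin{proof}
Let $\phi:M_n(E)\to\Q(\HH)$ be c.p. The map $x\mapsto[\phi(e_{ij}\otimes x)]\in\Q(\HH^{\oplus n})$ is c.p.\ on $E$, so it has a c.p.\ lift $\Psi=[\psi_{ij}]$. The map $[x_{ij}]\mapsto\sum_{i,j}\psi_{ij}(x_{ij})$ lifts $\phi$. It is c.p., since it equals $V^*(\id_n\otimes\Psi)(\cdot)V$ for $V\zeta=\sum_ie_i\otimes e_i\otimes\zeta$.
\end{proof}

\section{A local obstruction to the lifting property}

Let $g_1,g_2$ be the generators of $\F_2$ and let $\lambda$ be the left regular representation. By \cite[Theorem B]{HT}, there are unitary representations $\pi_n:\F_2\to M_n$ with
\[
 \lim_n\|\pi_n(f)\|=\|\lambda(f)\|,\qquad f\in\C[\F_2].
\]
Write $\pi_n(g_j)=\exp(iH_{j,n})$ with $H_{j,n}$ selfadjoint of norm at most $\pi$. On $\HH=\bigoplus_n\C^n$ put
\[
 H_j=\bigoplus_nH_{j,n},\qquad h_j=q(H_j),\qquad j=1,2.
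\]

\begin{lemma}\label{lem:gap}
For all $N$ and all selfadjoint $x_1,x_2\in M_N$,
\[
 \sum_{j=1}^2(x_j\otimes1-1\otimes h_j)^2\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
The essential norm of $\bigoplus_n\pi_n(f)$ is $\|\lambda(f)\|$. So $\lambda(g_j)\mapsto e^{ih_j}$ defines an embedding of $C_r^*(\F_2)$ into $\Q(\HH)$. Put $w_j=e^{-ix_j}\otimes e^{ih_j}$. Fell's absorption principle and Kesten's formula \cite{Kesten} give
\[
 \Big\|\sum_j(w_j+w_j^*)\Big\|=\Big\|\sum_j(\lambda(g_j)+\lambda(g_j)^*)\Big\|=2\sqrt3 .
\]
Since $t^2\ge2-2\cos t$, the sum in the statement dominates $\sum_j(2-w_j-w_j^*)\ge4-2\sqrt3>\frac12$.
\end{proof}

The next theorem produces all our non-liftable maps. Its last step tests a lift against the diagonal blocks, a device familiar from \cite{Wassermann,HT}.

\begin{theorem}\label{thm:local}
Let $E$ be a system in a finite-dimensional $C^*$-algebra $\A$. Let $0\ne\ell\in E_+$ have kernel projection $k$, and put
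\[
 Z=\{m\in E:mk=0\},\qquad Y=\{m\in E:kmk=0\}.
\]
Suppose that
\[
 kEk=k\A k,\qquad Z\cap Z^*=\C\ell,\qquad \dim Y-\dim(Z+Z^*)\ge2 .
\]
Then $E$ fails the lifting property.
\end{theorem}

\begin{proof}
Put $p=1-k$. The congruence by $(\ell+k)^{-1/2}$ preserves the hypotheses, so we may assume $\ell=p$. Choose a selfadjoint basis $p,y_1,\dots,y_r$ of $Y$ such that
\begin{equation}\label{eq:basis}
 Z+Z^*\subseteq\spanlin\{p,y_3,\dots,y_r\}.
\end{equation}
Complete it to a basis of $E$ by selfadjoint elements $w_1,\dots,w_s$. Then the $kw_jk$ form a basis of $k\A k$. Put $v_j=py_jk=y_jk$ and $g_t=p+tk$. As $t\to\infty$,
\[
 g_tpg_t=p,\qquad t^{-1}g_ty_jg_t\to v_j+v_j^*,\qquad t^{-2}g_tw_jg_t\to kw_jk .
\]
These limits are linearly independent. Indeed, $\sum_j\lambda_j(v_j+v_j^*)=0$ implies $\sum_j\lambda_jy_j\in Z\cap Z^*=\C p$, so all $\lambda_j$ vanish. By Lemma~\ref{lem:limit}, it suffices to show that the operator system
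\[
 F=\C p+\spanlin\{v_j+v_j^*:1\le j\le r\}+k\A k
\]
fails the lifting property.

Let $\tau$ be a faithful positive trace on $\A$, and let $G\in M_r$ be the positive matrix with entries $G_{ij}=\tau(v_i^*v_j)$. If $(\lambda_j)\in\ker G$, then $\sum_j\lambda_jv_j=0$. Thus $\sum_j\lambda_jy_j\in Z$, and $\lambda_1=\lambda_2=0$ by \eqref{eq:basis}. After rescaling $\tau$ we therefore have
\begin{equation}\label{eq:gram}
 G\ge e_{11}+e_{22}.
\end{equation}

Let $a=(a_1,a_2)$ be a selfadjoint pair in a unital $C^*$-algebra, and set $a_j=0$ for $j\ge3$. Define a linear map $\theta_a$ on $F$ by
\[
 \theta_a(p)=\sum_{i,j}G_{ij}a_ia_j-\tfrac12,\qquad
 \theta_a(v_i+v_i^*)=-\sum_j(G_{ij}+G_{ji})a_j,
\]
and by $\theta_a(b)=\tau(b)1$ for $b\in k\A k$. For selfadjoint $x_1,\dots,x_r\in M_N$ put $X=\sum_jx_j\otimes v_j$ and
\[
 M(x)=1\otimes p+X+X^*+X^*X=(1\otimes p+X)^*(1\otimes p+X)\in M_N(F)_+ .
\]
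Expanding both sides shows that
\begin{equation}\label{eq:square}
 (\id\otimes\theta_a)(M(x))=\sum_{i,j}G_{ij}D_iD_j-\tfrac12,\qquad\text{where }D_j=x_j\otimes1-1\otimes a_j .
\end{equation}

We claim that $\theta_h:F\to\Q(\HH)$ is c.p., where $h=(h_1,h_2)$. Let $M\in M_N(F)_+$, and let $c\in M_N$ be the coefficient of $p$ in $M$. Adding $\varepsilon1\otimes p$ and conjugating by $(c+\varepsilon)^{-1/2}\otimes1$, we reduce to the case $c=1$. Taking the Schur complement then gives $M=M(x)+b$ for some selfadjoint tuple $x$ and some $b\in M_N(k\A k)_+$. By \eqref{eq:square}, \eqref{eq:gram} and Lemma~\ref{lem:gap},
\[
 (\id\otimes\theta_h)(M)\ge D_1^2+D_2^2-\tfrac12\ge0 .
\]

Suppose that $\psi$ is a c.p.\ lift of $\theta_h$. Then $\psi-\theta_{(H_1,H_2)}$ takes compact values. Let $\psi_n$ be the compression of $\psi$ to the summand $\C^n$, and let $\theta_n=\theta_{(H_{1,n},H_{2,n})}$. It follows that $\|\psi_n(m)-\theta_n(m)\|\to0$ for every $m\in F$.

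Let $x^{(n)}=(H_{1,n}^{\mathsf T},H_{2,n}^{\mathsf T},0,\dots,0)$ and $\Omega_n=n^{-1/2}\sum_ie_i\otimes e_i$. The vector $\Omega_n$ is annihilated by $H_{j,n}^{\mathsf T}\otimes1-1\otimes H_{j,n}$, so \eqref{eq:square} gives
\[
 \big\langle(\id\otimes\theta_n)(M(x^{(n)}))\Omega_n,\Omega_n\big\rangle=-\tfrac12 .
\]
The coefficients of $M(x^{(n)})$ in a fixed basis of $F$ are bounded uniformly in $n$. Hence the same expression with $\psi_n$ in place of $\theta_n$ tends to $-\frac12$. This contradicts the complete positivity of $\psi_n$.
\end{proof}

Now let $E\subseteq\A$ be a three-dimensional operator system, and let $L\in M_n(E)_+$ have kernel projection $k\in M_n(\A)$. We call $L$ \emph{regular} if
\begin{enumerate}[label=(R\arabic*),nosep]
\item the rows of $L$ form a basis of $\{r\in M_{1,n}(E):rk=0\}$, and
\item $kM_n(E)k=kM_n(\A)k$.
\end{enumerate}
Condition (R1) is a version of the linear test for Arveson extreme points in \cite{EH}, and (R2) is the nondegeneracy condition of semidefinite programming \cite{AHO}. We call $L$ \emph{irreducible} if $cL=Lc'$ with $c,c'\in M_n$ forces $c$ to be scalar.

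\begin{corollary}\label{cor:count}
If some $L\in M_n(E)_+$ is regular and irreducible and satisfies $\dim kM_n(\A)k<n^2$, then $E$ fails the lifting property.
\end{corollary}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:local} for $L$ in $M_n(E)$. By (R1), the space $Z=\{cL:c\in M_n\}$ has dimension $n^2$. Irreducibility gives $Z\cap Z^*=\C L$, so $\dim(Z+Z^*)=2n^2-1$. By (R2),
\[
 \dim Y=3n^2-\dim kM_n(\A)k\ge2n^2+1 .
\]
Thus $M_n(E)$ fails the lifting property, and Lemma~\ref{lem:amplify} applies.
\end{proof}

\begin{lemma}\label{lem:open}
Let $L_\varepsilon\to L_0$ in $M_n(E)_+$, and suppose that the kernel projections $k_\varepsilon$ converge to a projection $k$, possibly smaller than the kernel projection of $L_0$. If \textup{(R1)} and \textup{(R2)} hold for $L_0$ with this $k$, then $L_\varepsilon$ is regular for small $\varepsilon$.
\end{lemma}

\begin{proof}
For small $\varepsilon$ the projection $k_\varepsilon$ is unitarily equivalent to $k$ in $M_n(\A)$. Moreover, the ranks of the maps $r\mapsto rk_\varepsilon$ and $M\mapsto k_\varepsilon Mk_\varepsilon$ are at least those of their limits. This gives (R2), and shows that the space in (R1) has dimension at most $n$. That space contains the rows of $L_\varepsilon$, which are linearly independent for small $\varepsilon$.
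\end{proof}

\section{The three-dimensional operator systems of matrices}

Let $A$ be a normal matrix whose numerical range has the vertices $z_1,\dots,z_N$, in cyclic order. A matrix-valued affine function on the plane is positive on the spectrum of $A$ if and only if it is positive at these vertices. So $S_A$ is unitally completely order isomorphic to the system $E_A\subseteq\C^N$ of restrictions of affine functions to $\{z_1,\dots,z_N\}$.

We begin with the positive cases. They are essentially known; compare \cite{LiPoon} for the rank-one case, and \cite{FLS} and \cite[Lemma 9.10]{Kavruk} for the rest. A proof is included for completeness.

\begin{lemma}\label{lem:positive}
Let $A\in M_d$. If $S_A$ contains a rank-one projection, or if $A$ is normal with $N\le4$, then $S_A$ has the lifting property.
\end{lemma}

\begin{proof}
It suffices to show that every $2$-positive map on $S_A$ is c.p. To see this, let $\phi:S_A\to\Q(\HH)$ be u.c.p.\ with $\phi(A)=q(T)$. The Smith--Ward theorem \cite{SW} gives a compact $C$ with $\W_n(T+C)=\W_n(q(T))\subseteq\W_n(A)$ for $n=1,2$. Compressing to subspaces of dimension at most two shows that $A\mapsto T+C$ defines a unital $2$-positive lift of $\phi$.

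Let $P\in S_A$ be a rank-one projection. We may assume $d\ge2$. Then $S_A$ is spanned by $P$, $1-P$ and a selfadjoint matrix
\[
 a=\begin{pmatrix}0&u^*\\u&a'\end{pmatrix},\qquad \tr a'=0,
\]
where the blocks refer to $P$. Let $M=W\otimes P+X\otimes(1-P)+Y\otimes a$ be positive and invertible, with selfadjoint coefficients. Then $X$ is positive and invertible. After a congruence by a scalar matrix we have $X=1$ and $Y=\diag(y_j)$. The Schur complement gives $W\ge\diag(f_j)$, where $f_j=y_j^2u^*(1+y_ja')^{-1}u$. Hence
\[
 M=(W-\diag(f_j))\otimes P+\sum_je_{jj}\otimes(f_jP+1-P+y_ja)
\]
is a sum of tensor products of positive elements. So every positive map on $S_A$ is c.p.

Now let $A$ be normal. If $N\le3$, then $E_A=\C^N$. If $N=4$, the diagonals of the quadrilateral cross, so $E_A$ is congruent to $E=\{x\in\C^4:x_1+x_3=x_2+x_4\}$. Up to congruence by a scalar matrix, an invertible element of $M_n(E)_+$ has the form $(X,Y,1-X,1-Y)$ with positive contractions $X,Y$. The pair $(X,Y)$ is a convex combination of pairs of projections, and a pair of projections is a direct sum of pairs of size at most two. So every $2$-positive map on $E$ is c.p.
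\end{proof}

\begin{theorem}\label{thm:polygon}
If $A$ is normal and $N\ge5$, then $S_A$ fails the lifting property.
\end{theorem}

\begin{proof}
We work with $E=E_A$ in $\A=\C^N$. Let $\ell_1,\ell_2,\ell_3\in E_+$ be non-zero functions that vanish on the edges $[z_1,z_2]$, $[z_2,z_3]$ and $[z_4,z_5]$, respectively, with $\ell_3(z_2)=1$. Let $\nu\in E$ satisfy $\nu(z_1)=\nu(z_3)=0$ and $\nu(z_2)=-1$. Then $\nu(z_j)>0$ for $j\ge4$.

For small $\varepsilon\ge0$ define $\mu_\varepsilon\in E$ by $\mu_\varepsilon(z_2)=0$ and
\begin{equation}\label{eq:mu}
 \frac{\varepsilon^2}{\ell_1}+\frac{\varepsilon^2}{\ell_2}+\frac1{\mu_\varepsilon}=\frac1\nu\qquad\text{at }z_4\text{ and }z_5 .
\end{equation}
Then $\mu_\varepsilon\to\mu_0=\ell_3+\nu$, which is strictly positive at all vertices other than $z_2$. Put
\[
 L_\varepsilon=\diag(\ell_1,\ell_2,\mu_\varepsilon)-\nu\,w_\varepsilon w_\varepsilon^*\in M_3(E),\qquad w_\varepsilon=(\varepsilon,\varepsilon,1)^{\mathsf T},
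\]
so that $L_0=\diag(\ell_1,\ell_2,\ell_3)$. For small $\varepsilon$ we have
\[
 L_\varepsilon(z_1)=\diag(0,+,+),\qquad L_\varepsilon(z_2)=w_\varepsilon w_\varepsilon^*,\qquad L_\varepsilon(z_3)=\diag(+,0,+),
\]
where $+$ denotes a strictly positive number.

If $D$ is positive definite and $\nu w^*D^{-1}w=1$, then $D-\nu ww^*$ is positive with one-dimensional kernel. By \eqref{eq:mu}, this applies to $L_\varepsilon(z_4)$ and $L_\varepsilon(z_5)$. At the remaining vertices $L_\varepsilon$ is positive definite by continuity. Thus $L_\varepsilon\ge0$, and for all small $\varepsilon\ge0$ its kernels at the vertices have the dimensions $1,2,1,1,1,0,\dots,0$. In particular $k_\varepsilon\to k_0$ and
\[
 \dim k_\varepsilon M_3(\A)k_\varepsilon=1+4+1+1+1=8<9 .
\]

The element $L_0$ is regular. Indeed, a row $(m_1,m_2,m_3)$ annihilates $k_0$ exactly when each $m_j$ vanishes at both zeros of $\ell_j$, that is, when $m_j\in\C\ell_j$. This is (R1). Compression by $k_0$ restricts the $(i,j)$ entry to the common zeros of $\ell_i$ and $\ell_j$. There are at most two of these, and an affine function takes arbitrary values on two points. This is (R2). By Lemma~\ref{lem:open}, $L_\varepsilon$ is regular for small $\varepsilon$.

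Finally, let $\varepsilon>0$ and $cL_\varepsilon=L_\varepsilon c'$. Let $d_j\in\mathbb R^2$ consist of the $j$-th diagonal entries of $L_\varepsilon(z_1)$ and $L_\varepsilon(z_3)$. Then $c_{ij}d_j=c'_{ij}d_i$. The vectors $d_1,d_2,d_3$ are pairwise linearly independent, so $c=c'$ is diagonal. It commutes with $w_\varepsilon w_\varepsilon^*$, which has no zero entry, so it is scalar. Corollary~\ref{cor:count} now applies.
\end{proof}

\begin{theorem}\label{thm:irreducible}
Let $A\in M_d$ be irreducible, and suppose that some selfadjoint element of $S_A$ has a simple smallest eigenvalue. Then $S_A$ has the lifting property if and only if it contains a rank-one projection.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:positive}. For the other we may assume $d\ge3$, since a rank-one projection exists when $d\le2$. Then $E=S_A$ has a selfadjoint basis $1,a,b$ in which $a$ has a simple smallest eigenvalue. We take $\A=M_d$.

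There is an open interval $I$ around $0$ on which the smallest eigenvalue $\lambda(t)$ of $a+tb$ is simple, with unit eigenvectors $\xi_t$ such that $\langle\xi_s,\xi_t\rangle\ne0$ for all $s,t\in I$. Put
\[
 \ell_t=a+tb-\lambda(t)\in E_+,\qquad \Pi_t=E\xi_t\subseteq\C^d .
\]
Since $a$ and $b$ have no common eigenvector, the vectors $\xi_t$ are pairwise non-parallel and $\dim\Pi_t=2$. In particular, an element $m\in E$ satisfies $m\xi_t=0$ only if $m\in\C\ell_t$.

\medskip
\noindent\emph{Step 1. If $\bigcap_{t\in I}\Pi_t=\{0\}$, then $E$ fails the lifting property.}

Choose distinct $t_1,\dots,t_n$ with $\bigcap_j\Pi_{t_j}=\{0\}$; necessarily $n\ge2$. Write $\zeta_j=\xi_{t_j}$ and $f_j=\ell_{t_j}/\tr\ell_{t_j}$, and put $L_0=\diag(f_1,\dots,f_n)$. Let $k_0$ and $k$ be the projections onto
\[
 K_0=\ker L_0=\{(\alpha_j\zeta_j)_j:\alpha\in\C^n\}
 \quad\text{and}\quad
 K=\Big\{(\alpha_j\zeta_j)_j:\sum_j\alpha_j=0\Big\}.
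\]
Because $\langle\zeta_i,\zeta_j\rangle\ne0$, the elements $k_0(e_{ij}\otimes1)k_0$ span $\B(K_0)$. So (R2) holds for $k_0$, and hence for $k$. A row $(m_1,\dots,m_n)$ annihilates $K$ exactly when $m_1\zeta_1=\dots=m_n\zeta_n$. This common value lies in every $\Pi_{t_j}$, so it is zero and $m_j\in\C f_j$. Thus (R1) holds for $L_0$ and $k$.

Put $p_0=1-k_0$. For selfadjoint $L\in M_n(E)$ near $L_0$ consider the Schur complement
\[
 \Sigma(L)=k_0Lk_0-k_0Lp_0(p_0Lp_0)^{-1}p_0Lk_0 .
\]
We have $\Sigma(L_0)=0$. The derivative of $\Sigma$ at $L_0$ is $M\mapsto k_0Mk_0$, which maps onto the selfadjoint part of $\B(K_0)$. By the implicit function theorem there are $L_\varepsilon\to L_0$ with $\Sigma(L_\varepsilon)=\varepsilon(k_0-k)$. For small $\varepsilon>0$ these elements are positive, and
\[
 \ker L_\varepsilon=\{\zeta-(p_0L_\varepsilon p_0)^{-1}p_0L_\varepsilon\zeta:\zeta\in K\}.
\]
Hence $k_\varepsilon\to k$. After congruences by scalar matrices tending to $1$, we may also assume $(\id\otimes\tr)(L_\varepsilon)=1$. By Lemma~\ref{lem:open}, $L_\varepsilon$ is regular for small $\varepsilon$, and $\dim k_\varepsilon M_n(\A)k_\varepsilon=(n-1)^2<n^2$.

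It remains to check irreducibility. If $cL_\varepsilon=L_\varepsilon c'$, then applying $\id\otimes\tr$ gives $c=c'$. So if $L_\varepsilon$ is not irreducible, it commutes with a projection $c_\varepsilon\in M_n$ other than $0$ and $1$. Suppose that this happens along a sequence $\varepsilon\to0$. A limit point $c$ of the $c_\varepsilon$ is a projection other than $0$ and $1$ that commutes with $L_0$ and $k$. Since the $f_j$ are distinct, $c$ is diagonal. But no such diagonal projection leaves the hyperplane $\sum_j\alpha_j=0$ invariant. Thus $L_\varepsilon$ is irreducible for small $\varepsilon>0$, and Corollary~\ref{cor:count} applies.

\medskip
\noindent\emph{Step 2. If $0\ne v\in\bigcap_{t\in I}\Pi_t$, then $E$ contains a rank-one projection.}

After discarding at most one $t$, the vectors $\xi_t,v$ form a basis of $\Pi_t$. This defines unital linear functionals $\chi_t$ on $E$ by
\[
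 m\xi_t\in\chi_t(m)\xi_t+\C v,\qquad m\in E .
\]
From $\ell_t\xi_t=0$ we get $\lambda(t)=\chi_t(a)+t\chi_t(b)$. If $\chi_r=\chi_s=\chi_t$ for some $r<s<t$, then $\ell_s$ is a proper convex combination of $\ell_r$ and $\ell_t$. This gives $\ell_r\xi_s=0$, which is impossible. So there are infinitely many distinct $\chi_t$.

Choose $c\in\{a,b\}$ such that the set $\Gamma$ of values $\chi_t(c)$ outside the spectrum of $c$ is infinite. If $z=\chi_t(c)\in\Gamma$, then $\xi_t$ is a multiple of $\eta(z)=(c-z)^{-1}v$. Therefore
\begin{equation}\label{eq:plane}
 m\eta(z)\in\spanlin\{\eta(z),v\},\qquad m\in E,\ z\in\Gamma .
\end{equation}
Write $v=\sum_jv_j$, where the $v_j\ne0$ are eigenvectors of $c$ for distinct eigenvalues $c_j$. The vectors $\eta(z)=\sum_j(c_j-z)^{-1}v_j$, $z\in\Gamma$, span the same space as the $v_j$. This space contains $v$, so it is invariant under $E$ by \eqref{eq:plane}. By irreducibility, the $v_j$ form a basis of $\C^d$.

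Fix $m\in E\setminus\spanlin\{1,c\}$. The rational function $m\eta(z)\wedge\eta(z)\wedge v$ vanishes on $\Gamma$, hence identically. Multiplying by $(c_j-z)^2$ and letting $z\to c_j$ gives $mv_j\wedge v_j\wedge v=0$. As $v_j$ and $v$ are independent, $mv_j\in\spanlin\{v_j,v\}$. So
\[
 m=\Delta+vw^*
\]
for a vector $w$ and a matrix $\Delta$ that is diagonal in the basis $(v_j)$.

For a fixed $z\in\Gamma$, \eqref{eq:plane} now gives $\Delta\eta(z)=\alpha\eta(z)+\beta v$ with scalars $\alpha,\beta$. Comparing coefficients yields $\Delta=\alpha+\beta(c-z)$. Hence $vw^*$ is a non-zero element of $E$. If $v$ and $w$ were independent, then $1,vw^*,wv^*$ would be a basis of $E$, and $\spanlin\{v,w\}$ would be a proper reducing subspace. Thus $vv^*\in E$.
\end{proof}

\section{Failure of the Smith--Ward property}

\begin{theorem}\label{thm:matrices}
Let $A\in M_d$ satisfy one of the following conditions.
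\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $A$ is normal and its numerical range has at least five vertices.
\item $A$ is irreducible, some selfadjoint element of $S_A$ has a simple smallest eigenvalue, and $S_A$ contains no rank-one projection.
\end{enumerate}
Then there is an operator $T$ without the Smith--Ward property such that $\W(q(T))=\W(A)$. There is no such operator if $A$ is normal with at most four vertices, or if $S_A$ contains a rank-one projection.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:polygon} and~\ref{thm:irreducible} and Lemma~\ref{lem:basic}(iii), there is a u.c.p.\ map $\phi:S_A\to\Q(\HH)$ that is not liftable. Choose $T_0$ with $q(T_0)=\phi(A)$, and put
\[
 T=T_0\oplus(A\otimes I_{\HH}).
\]
The map $\iota(m)=\phi(m)\oplus q(m\otimes I)$ is a unital complete order isomorphism of $S_A$ onto $S_{q(T)}$ that sends $A$ to $q(T)$. So $\W(q(T))=\W(A)$. If $\psi$ were a c.p.\ lift of the inclusion of $S_{q(T)}$, then the compression of $\psi\circ\iota$ to the first summand would lift $\phi$. Hence $T$ does not have the Smith--Ward property.

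For the last assertion, $\W(q(T))=\W(A)$ implies that $S_{q(T)}$ is completely order isomorphic to $S_A$. By Lemma~\ref{lem:positive} it has the lifting property, so it splits.
\end{proof}

\begin{corollary}\label{cor:examples}
The first conclusion of Theorem~\ref{thm:matrices} holds, and $S_A$ fails the lifting property, for each of the following matrices:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\diag(1,\omega,\omega^2,\omega^3,\omega^4)$ with $\omega=e^{2\pi i/5}$;
\item the nilpotent Jordan block $J_d$ for $d\ge3$;
\item every irreducible $A\in M_3$ such that $S_A$ contains no rank-one projection;
\item Lebesgue-almost every $A\in M_d$ for $d\ge3$.
\end{enumerate}
Neither statement holds for a matrix of size at most two, or for a normal matrix of size at most four.
\end{corollary}

\begin{proof}
Case (i) is condition (a). For (ii), $J_d$ is irreducible and $\re(e^{i\theta}J_d)$ is unitarily equivalent to $\re J_d$. So every non-scalar selfadjoint element of $S_{J_d}$ has $d$ distinct eigenvalues. For (iii), the smallest or the largest eigenvalue of a non-scalar selfadjoint $3\times3$ matrix is simple.

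For (iv), almost every $A$ is irreducible and has a real part with simple spectrum. If $S_A$ contains a rank-one projection $P$, then $A=e^{i\theta}(\alpha+\beta P+iH)$ with $\theta,\alpha,\beta$ real and $H=H^*$. These matrices depend smoothly on $3+(2d-2)+d^2<2d^2$ real parameters, so they form a null set.

Finally, a matrix $A$ of size at most two is scalar, or $S_A$ contains a rank-one projection. So the last sentence follows from Lemma~\ref{lem:positive} and Theorem~\ref{thm:matrices}.
\end{proof}

The pentagon also supplies the model that we will place near an arbitrary operator.

\begin{lemma}\label{lem:model}
There are selfadjoint $X,Y\in\B(\HH)$ such that
\[
 q(I\oplus0),\qquad q(X\oplus I),\qquad q(Y\oplus0)
\]
form a basis of a system in $\Q(\HH\oplus\HH)$ that does not split.
\end{lemma}

\begin{proof}
Let $E\subseteq\C^5$ be the system of affine functions on the vertices $z_1,\dots,z_5$ of a convex pentagon. By Theorem~\ref{thm:polygon} and Lemma~\ref{lem:basic}(iii), there is a non-liftable u.c.p.\ map $\phi:E\to\Q(\HH)$ that sends non-zero positive elements to invertible ones. Put
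\[
 \rho(m)=\phi(m)\oplus m(z_1)1\oplus\dots\oplus m(z_4)1\in\Q(\HH^{\oplus5}),\qquad
 \iota(m)=\rho(m)\oplus m(z_5)1 .
\]
The map $\iota$ is u.c.p.\ and injective. The system $\iota(E)$ does not split, since otherwise a compression would lift $\phi$.

Choose a real basis $e,1,y$ of $E$ with $e(z_5)=y(z_5)=0$ and $e>0$ at the other four vertices. Then $\rho(e)$ is positive and invertible. The congruence by $\rho(e)^{-1/2}\oplus1$ sends $\iota(e),\iota(1),\iota(y)$ to
\[
 1\oplus0,\qquad\rho(e)^{-1}\oplus1,\qquad\rho(e)^{-1/2}\rho(y)\rho(e)^{-1/2}\oplus0 .
\]
Identify $\HH^{\oplus5}$ with $\HH$, and let $X$ and $Y$ be selfadjoint lifts of the first summands of the last two elements.
\end{proof}

\begin{theorem}\label{thm:generic}
The operators without the Smith--Ward property form a dense open subset of $\B(\HH)$ in the norm topology.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the set of operators $T$ with the Smith--Ward property, that is, those for which $S_{q(T)}$ splits. Let $T$ lie in the closure of $\mathcal S$. If $\dim S_{q(T)}=3$, then $T\in\mathcal S$ by Lemma~\ref{lem:limit}. Otherwise $S_{q(T)}$ is isomorphic to $\C$ or $\C^2$, and again $T\in\mathcal S$. So $\mathcal S$ is closed.

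Suppose that $\mathcal S$ contains the open ball of radius $3\varepsilon$ around $T=T_1+iT_2$, where $T_1,T_2$ are selfadjoint. The set $\mathcal S$ is invariant under adding scalars and compact operators. We may therefore assume that $T_1\ge0$ and that $0$ is in the essential spectrum of $T_1$. The spectral projection $P_0$ of $T_1$ for $[0,\varepsilon]$ then has infinite rank.

After adding an imaginary scalar to $T$, we may assume that $0$ is in the essential spectrum of the compression of $T_2$ to $P_0\HH$. Choose a projection $P\le P_0$ such that $P$ and $I-P$ have infinite rank and $\|PT_2P\|\le\varepsilon$. Put
\[
 T_1'=(I-P_0)T_1+\varepsilon(P_0-P),\qquad T_2'=T_2-PT_2P .
\]
Then $\|T_j'-T_j\|\le\varepsilon$, so $T_1'+iT_2'$ is an interior point of $\mathcal S$. With respect to $\HH=P\HH\oplus(I-P)\HH$ we have $T_1'=0\oplus R$ with $R\ge\varepsilon$, and the upper left corner of $T_2'$ is zero.

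Identify both summands with $\HH$, and let $X,Y$ be as in Lemma~\ref{lem:model}. Fix $\delta>0$ so small that, for all sufficiently small $s>0$,
\[
 T^{(s)}=(s^2X\oplus R)+i\big(T_2'+(\delta Y\oplus0)\big)\in\mathcal S .
\]
Put $g_s=I\oplus sR^{-1/2}$. The system $q(g_s)S_{q(T^{(s)})}q(g_s)$ splits. It is spanned by the images under $q$ of the three operators
\begin{align*}
 g_s^2&=I\oplus s^2R^{-1},\\
 s^{-2}g_s(s^2X\oplus R)g_s&=X\oplus I,\\
 \delta^{-1}g_s\big(T_2'+(\delta Y\oplus0)\big)g_s&=(Y\oplus0)+\delta^{-1}g_sT_2'g_s .
\end{align*}
As $s\to0$ these converge in norm to $I\oplus0$, $X\oplus I$ and $Y\oplus0$, because $g_sT_2'g_s\to PT_2'P=0$. By Lemma~\ref{lem:limit}, the system of Lemma~\ref{lem:model} splits, which is a contradiction. Hence $\mathcal S$ has empty interior.
\end{proof}

A finite-dimensional operator system has the lifting property if and only if its dual is exact \cite[Theorem 6.6]{Kavruk}. Scherer used this to obtain the first non-exact system of dimension three. Here it gives concrete ones.

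\begin{corollary}
Let $t$ be a bounded operator.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\W(t)$ consists of all matrices with numerical range in a given convex polygon with non-empty interior, then $S_t$ is exact if and only if the polygon has at most four sides.
\item If $\W(t)$ consists of all matrices $X+iY$ with $X,Y$ selfadjoint and $X^2+Y^2\le1$, then $S_t$ is not exact.
\end{enumerate}
\end{corollary}

\begin{proof}
If $0$ is an interior point of $\W_1(A)$, then the dual of $S_A$ is generated by an element with matrix range $\{Z:\re(Z\otimes A)\le1\}$; see \cite[Section 2]{PP}.

For (i), translate the polygon so that $0$ is an interior point, and write it irredundantly as $\{\zeta:\re(z_j\zeta)\le1,\ 1\le j\le N\}$. Then $S_t$ is dual to $S_A$ for $A=\diag(z_1,\dots,z_N)$, whose numerical range has $N$ vertices. Apply Lemma~\ref{lem:positive} and Theorem~\ref{thm:polygon}.

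For (ii), take $A=\sqrt2J_3$. By the Schur complement, $\re(Z\otimes A)\le1$ is equivalent to $Z^*Z+ZZ^*\le2$. For $Z=X+iY$ this reads $X^2+Y^2\le1$. Apply Corollary~\ref{cor:examples}(ii).
\end{proof}

\end{document}
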